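\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\osc}{\operatorname*{osc}}

\begin{document}

\title{Lower bounds for transition probabilities\\ from upper bounds alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a volume doubling graph the Gaussian upper estimate of the heat kernel implies the Gaussian lower estimate, up to a polynomial factor which cannot be removed. No Harnack or Poincar\'e inequality is assumed. For the distribution of the exit time from balls there is no loss at all. If the walk dimension $\beta$ exceeds $2$, a logarithmic correction appears in the exponent, and we determine its exact power. On strongly recurrent graphs the upper estimate implies the full two-sided estimate.
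\end{abstract}

\section{Introduction}

The two halves of a heat kernel estimate are usually derived from different hypotheses. For a random walk on a weighted graph, with $d=d(x,y)$ and $\beta\ge2$, they read
\begin{equation}
p_n(x,y)\le \frac{C}{V(x,n^{1/\beta})}\exp\left(-c\left(\frac{d^\beta}{n}\right)^{\frac1{\beta-1}}\right), \tag{$UE_\beta$}\label{UE}
\end{equation}
\begin{equation}
p_n(x,y)+p_{n+1}(x,y)\ge \frac{c}{V(x,n^{1/\beta})}\exp\left(-C\left(\frac{d^\beta}{n}\right)^{\frac1{\beta-1}}\right), \tag{$LE_\beta$}\label{LE}
\end{equation}
the second one for $n\ge d$. For $\beta=2$ the upper estimate together with volume doubling is equivalent to the relative Faber--Krahn inequality \cite{CG}; see \cite{AB} for general $\beta$. The two-sided estimate requires a Poincar\'e or an elliptic Harnack inequality \cite{D,GT}. The difference is real: on two Euclidean spaces joined by a neck the upper estimate holds and the lower one fails \cite{BCF,GS}.

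Off-diagonal lower bounds are normally proved by Aronson's chaining \cite{A}, which needs a further regularity assumption. Coulhon \cite{C} and Boutayeb \cite{Bo} identified the H\"older type conditions which lead from the upper to the lower estimate. Barlow, Coulhon and Kumagai \cite{BCK} used resistance estimates. Telcs \cite{T} dispensed with volume conditions and kept the elliptic Harnack inequality. When the mean exit time from a ball is of order $R^\beta$, he obtained the sub-Gaussian lower bound for the distribution of the exit time, and \eqref{LE} up to a polynomial factor. In the opposite direction, it was recently shown that lower bounds imply upper bounds \cite{GSYZ,LS}, as conjectured in \cite{GHL}.

Here we show that upper bounds imply lower bounds. The general statements follow the definitions, and we first describe three cases.

Let $\beta=2$, and assume only volume doubling and $(UE_2)$, that is, the relative Faber--Krahn inequality. Then for $n\ge R$ the exit time $T_{x,R}$ from $B(x,R)$ satisfies
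\begin{equation}
\PP_x(T_{x,R}\le n)\ge c\exp\left(-C\frac{R^2}{n}\right), \label{i1}
\end{equation}
and for $n\ge d\ge1$
\begin{equation}
p_n(x,y)+p_{n+1}(x,y)\ge\frac{c}{V(x,\sqrt n)\,r^D}\exp\left(-C\frac{d^2}{n}\right),\qquad r=\min\Big\{d,\frac nd\Big\}. \label{i2}
\end{equation}
These are the estimates of \cite{T}, with the Harnack inequality replaced by the upper bound. Thus the Gaussian decay in $(UE_2)$ is of the right order between any two points, and the Poincar\'e inequality is responsible only for the polynomial factor. The same holds on manifolds with Ricci curvature bounded below.

Let $\beta>2$, and put $r=\min\{d,(n/d)^{1/(\beta-1)}\}$. Then volume doubling and \eqref{UE} give
\begin{equation}
p_n(x,y)+p_{n+1}(x,y)\ge\frac{c}{V(x,n^{1/\beta})\,r^D}\exp\left(-C\left(\frac{d^\beta}{n}\right)^{\frac1{\beta-1}}(\log er)^{\frac{\beta-2}{\beta-1}}\right). \label{i3}
\end{equation}
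For every $\beta>2$ we construct a graph on which this logarithm is really present, with exactly this power, both in the heat kernel and in the distribution of the exit time. So the Harnack inequality can be traded for the upper bound in Telcs's exit time estimate precisely when $\beta=2$.

Finally, if $V(x,R)\simeq R^\alpha$ with $\alpha<\beta$, both corrections disappear, and \eqref{UE} implies \eqref{LE}.

To our knowledge these implications are new. They complement those of \cite{T}, which allow non-doubling volume and position dependent exit times. The exponent $D$ depends on the constants in the hypotheses, and we do not try to optimize it.

No near-diagonal lower estimate is available here, so the proof has a different starting point. Let $u$ be the Laplace transform of a hitting time. We show that each value of $\log u$ in a ball is almost attained on a fixed proportion of a slightly larger ball. Hence $\log u$ has only boundedly many well separated values, and connectedness bounds its oscillation. The energy estimate we need is Moser's \cite{M}. The packing argument resembles the derivation of diameter bounds from Sobolev inequalities, as in \cite{To}.

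Section~\ref{sdef} contains the definitions and Section~\ref{sosc} the oscillation estimate. Exit times are treated in Section~\ref{sexit} and the heat kernel in Section~\ref{sle}. The example is given in Section~\ref{sex}, and manifolds are considered in Section~\ref{sman}.

\section{Basic definitions}\label{sdef}

Let $\Gamma$ be an infinite connected graph, possibly with loops, with symmetric weights $\mu_{xy}>0$ on the edges. Put $\mu(x)=\sum_y\mu_{xy}$. The walk $X_n$ has transition probabilities $P(x,y)=\mu_{xy}/\mu(x)$, and
\[
p_n(x,y)=\frac{P^n(x,y)}{\mu(y)},\qquad \widetilde p_n=p_n+p_{n+1}.
\]
We always assume that for some $p_0>0$
\begin{equation}
P(x,y)\ge p_0\quad\text{whenever }x\sim y. \tag{$p_0$}\label{p0}
\end{equation}
With $d$ the graph distance, let $B(x,R)=\{y:d(x,y)<R\}$ and $V(x,R)=\mu(B(x,R))$. The exit time from a set $B$ is $T_B$, we write $T_{x,R}=T_{B(x,R)}$, and $\tau_y=\min\{n\ge0:X_n=y\}$. Further,
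\[
\cE_B(f)=\frac12\sum_{x,y\in B}\mu_{xy}(f(x)-f(y))^2,\qquad \cE=\cE_\Gamma .
\]
The relation $\simeq$ means that the ratio of the two sides is bounded above and below by positive constants.

\begin{definition}
The graph satisfies \emph{volume doubling} if
\begin{equation}
V(x,2R)\le CV(x,R)\quad\text{for all }x\in\Gamma,\ R>0. \tag{$VD$}\label{VD}
\end{equation}
\end{definition}

In this case $V(x,R)\le C(R/r)^\nu V(x,r)$ for some $\nu$ and all $R\ge r>0$. For $R\ge1$, a ball of radius $R$ centred at distance $2\lceil R\rceil$ from $x$ shows that $V(x,5R)\ge(1+c)V(x,R)$. Therefore
\begin{equation}
V(x,R)/V(x,AR)\to0\quad\text{as }A\to\infty,\text{ uniformly in }x\text{ and }R\ge1. \label{rvd}
\end{equation}

The loss in our estimates is measured by the following function, which depends on the volumes only.

\begin{definition}
For $r\ge1$ let
\[
\Theta(r)=e\cdot\sup\left\{\frac1m\sum_{j=1}^m\frac{V(z,m^{1/\beta})}{V(z,j^{1/\beta})}\ :\ z\in\Gamma,\ m\in\mathbb N,\ 1\le m\le r^\beta\right\}.
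\]
\end{definition}

The function $\Theta$ is non-decreasing and $\Theta\ge e$. Under \eqref{VD} we have $\Theta(r)\le Cr^\nu$. Since the average of $1/V(z,j^{1/\beta})$ over $j\le m$ decreases with $m$, we also have $\Theta(2r)\le C\Theta(r)$. If $V(x,R)\simeq R^\alpha$ for $R\ge1$, then
\begin{equation}
\Theta(r)\simeq\begin{cases}1&\text{if }\alpha<\beta,\\ \log er&\text{if }\alpha=\beta,\\ r^{\alpha-\beta}&\text{if }\alpha>\beta.\end{cases}\label{tri}
\end{equation}

\begin{definition}\label{dk}
Put $\gamma=\frac{\beta-2}{\beta-1}$. For integers $n\ge R\ge1$ let
\[
k=\left(\frac{R^\beta}{n}\right)^{\frac1{\beta-1}},\qquad r=\min\left\{R,\left(\frac nR\right)^{\frac1{\beta-1}}\right\},\qquad L=\log\Theta(r).
\]
Note that $r\ge1$ and $L\ge1$. In estimates for two points we take $R=d(x,y)$.
\end{definition}

\emph{From here to the end of Section~\ref{sle} we assume \eqref{p0}, \eqref{VD} and \eqref{UE} for some $\beta\ge2$.} Constants depend only on $\beta$ and on the constants in these conditions, and $c,C$ may change from line to line. The next lemma is standard.

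\begin{lemma}\label{lbasic}
For all $x\in\Gamma$, $R>0$ and $n\ge1$
\begin{align}
\PP_x(T_{x,R}\le n)&\le C\exp\left(-c(R^\beta/n)^{\frac1{\beta-1}}\right),\label{tail}\\
p_{2n}(x,x)&\ge c/V(x,n^{1/\beta}).\label{dle}
\end{align}
\end{lemma}

\begin{proof}
Summing \eqref{UE} over dyadic annuli and using \eqref{VD}, we see that $\PP_z(d(z,X_j)\ge R/2)$ is bounded by the right-hand side of \eqref{tail} for all $z$ and $j\le n$. If $T=T_{x,R}\le n$, then $d(x,X_n)\ge R/2$ or $d(X_T,X_n)\ge R/2$. The strong Markov property gives \eqref{tail}. For a large constant $A$ and $B=B(x,An^{1/\beta})$ we then have $\frac14\le\PP_x(X_n\in B)^2\le\mu(B)p_{2n}(x,x)$, which gives \eqref{dle}.
\end{proof}

In particular
\begin{equation}
\PP_x(T_{x,As}\le2s^\beta)\le Ce^{-cA}\qquad(A,s\ge1).\label{tail2}
\end{equation}

\section{Oscillation of superharmonic functions}\label{sosc}

\begin{definition}
Let $0\le\lambda\le1$. A function $u:\Gamma\to(0,\infty)$ is \emph{$\lambda$-superharmonic} on a set if $Pu\le e^\lambda u$ on that set. We always write $\varphi=\log u$.
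\end{definition}

The aim of this section is the following substitute for the Harnack inequality. We use the convention $1/0=\infty$.

\begin{theorem}\label{tosc}
There are $A_0,C$ such that if $s\ge1$ and $u$ is $\lambda$-superharmonic on $B(x,A_0s)$, then
\[
\osc_{B(x,s)}\log u\le C\left(\log\Theta\big(s\wedge\lambda^{-1/\beta}\big)+\sqrt{\lambda s^\beta}\right).
\]
\end{theorem}

For $\lambda=0$ this is a Harnack inequality with constant $\Theta(s)^C$, which grows at most polynomially in $s$. To prove it we follow $\varphi$ along the walk. The first lemma covers times up to $1/\lambda$.

\begin{lemma}\label{lstart}
Let $u$ be $\lambda$-superharmonic on a finite set $B\ni z$, and let $m\ge1$ be an integer with $\lambda m\le1$. Let $\sigma$ be uniform on $\{m+1,\dots,2m\}$ and independent of the walk. For every $\varepsilon>0$ there is $C_\varepsilon$ such that, with $\PP_z$-probability at least $1-\varepsilon$, either $\sigma\ge T_B$ or
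\[
-\log\Theta(m^{1/\beta})-C_\varepsilon\le\varphi(X_\sigma)-\varphi(z)\le C_\varepsilon .
\]
\end{lemma}

\begin{proof}
The process $e^{-\lambda n}u(X_n)$ stopped at $T_B$ is a supermartingale. Hence $\EE_z[u(X_\sigma);\sigma<T_B]\le e^2u(z)$, and Markov's inequality gives the upper bound.

For the lower bound write $\Theta=\Theta(m^{1/\beta})$ and $H(y)=\PP_y(\tau_z\le2m,\ \tau_z<T_B)$. By optional stopping,
\begin{equation}
u(y)\ge e^{-2}H(y)u(z)\qquad(y\in B).\label{uH}
\end{equation}
By \eqref{UE} and $\mu(z)=V(z,1)$,
\[
\sum_{j=0}^{2m}p_j(z,z)\le C\sum_{j=1}^m\frac1{V(z,j^{1/\beta})}\le\frac{Cm\Theta}{V(z,m^{1/\beta})}.
\]
Reversibility and the strong Markov property at $\tau_z$ now give
\[
\PP_z(X_\sigma=y,\ \sigma<T_B)=\frac{\mu(y)}{m\mu(z)}\sum_{j=m+1}^{2m}\PP_y(X_j=z,\ j<T_B)\le\frac{C\Theta H(y)\mu(y)}{V(z,m^{1/\beta})}.
\]
Sum this over those $y\in B(z,Am^{1/\beta})$ for which $H(y)\le\delta/\Theta$, and use \eqref{tail2} outside this ball. We obtain
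\[
\PP_z\big(\sigma<T_B,\ H(X_\sigma)\le\delta/\Theta\big)\le C\delta A^\nu+Ce^{-cA}.
\]
This is at most $\varepsilon/2$ if first $A$ is chosen large and then $\delta$ small. Together with \eqref{uH} it proves the lower bound.
\end{proof}

For later times we use the energy of $\varphi$.

\begin{lemma}\label{lenergy}
If $s\ge1$ and $u$ is $\lambda$-superharmonic on $B(z,2s)$, then
\[
\cE_{B(z,s)}(\varphi)\le C(s^{-\beta}+\lambda)V(z,s).
\]
\end{lemma}

\begin{proof}
Let $B=B(z,2s)$. By \eqref{tail} there is $c_0>0$ such that $m=\lceil c_0s^\beta\rceil$ satisfies $\PP_y(T_{y,s}\ge m)\ge1/2$ for all $y$. The function $w(y)=\EE_y(T_B\wedge m)$ vanishes off $B$, and $0\le(I-P)w\le1$ on $B$. Hence $\cE(w)\le m\mu(B)$. Also $w\ge m/2$ on $B(z,s)$. Thus $\eta=1\wedge(2w/m)$ equals $1$ on $B(z,s)$, vanishes off $B$, and satisfies $\cE(\eta)\le4\mu(B)/m$.

Put $\delta_{xy}=\varphi(y)-\varphi(x)$. Symmetrizing in $x$ and $y$ gives the identity
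\[
\sum_x\mu(x)\eta(x)^2\left(\frac{Pu(x)}{u(x)}-1\right)=\frac12\sum_{x,y}\mu_{xy}\left(\eta(x)e^{\delta_{xy}/2}-\eta(y)e^{-\delta_{xy}/2}\right)^2-\cE(\eta).
\]
The left-hand side is at most $2\lambda\mu(B)$. For $x,y\in B(z,s)$ the square on the right is at least $\delta_{xy}^2$. The lemma follows from \eqref{VD}.
\end{proof}

\begin{lemma}\label{linc}
Let $m\ge1$ be an integer, let $S\ge m^{1/\beta}$, and let $u$ be $\lambda$-superharmonic on $B(z,2S)$. Then
\[
\EE_z\big[\,|\varphi(X_{2m})-\varphi(X_m)|\,;\ T_{z,S}>2m\big]\le C\sqrt{1+\lambda m}.
\]
\end{lemma}

\begin{proof}
Write $\Delta=\varphi(X_{2m})-\varphi(X_m)$. For $i\ge0$ let $B_i=B(z,S\wedge2^im^{1/\beta})$ and $F_i=\{T_{B_i}>2m\}$, and let $F_{-1}=\emptyset$. Let $Q$ be the chain on $B_i$ which moves like $P$, but stays put instead of leaving $B_i$. It is reversible with respect to $\mu$ and dominates the walk killed outside $B_i$. Since $1-\xi^m\le m(1-\xi)$ on $[-1,1]$, the spectral theorem gives
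\[
\sum_{y,y'\in B_i}\mu(y)Q^m(y,y')(\varphi(y)-\varphi(y'))^2=2\langle\varphi,(I-Q^m)\varphi\rangle\le2m\,\cE_{B_i}(\varphi).
\]
Using the Markov property at time $m$, the bound $p_m(z,y)\le C/V(z,m^{1/\beta})$ and Lemma~\ref{lenergy}, we get
\[
\EE_z[\Delta^2;F_i]\le\frac{Cm\,\cE_{B_i}(\varphi)}{V(z,m^{1/\beta})}\le C2^{i\nu}(1+\lambda m).
\]
The set $F_i\setminus F_{i-1}$ is empty if $B_{i-1}=B(z,S)$. Otherwise its probability is at most $C\exp(-c2^i)$ by \eqref{tail2}. Apply the Cauchy--Schwarz inequality on each of these sets and sum over $i$.
\end{proof}

\begin{proposition}\label{plevel}
There are $A,C\ge1$ with the following property. Let $s\ge1$ and let $u$ be $\lambda$-superharmonic on $B(z,2As)$. Put $M_0=C(1+\sqrt{\lambda s^\beta})$. Then the set
\[
U_z=\left\{y\in B(z,As):\ -\log\Theta(s\wedge\lambda^{-1/\beta})-M_0\le\varphi(y)-\varphi(z)\le M_0\right\}
\]
satisfies $\mu(U_z)\ge cV(z,s)$.
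\end{proposition}

\begin{proof}
Let $t=s^\beta$. By \eqref{tail2} we can fix $A$ so that $F=\{T_{z,As}>2t\}$ has probability at least $7/8$. Let $m=\lfloor t\wedge\lambda^{-1}\rfloor$, and let $\sigma$ be as in Lemma~\ref{lstart}. Let $J\ge0$ be the least integer with $2^Jm\ge t/2$. Then $2^Jm\le t$, so $N=2^J\sigma$ lies in $[t/2,2t]$.

If $J\ge1$, then $m<t/2$, so $m=\lfloor1/\lambda\rfloor$ and $\lambda m\ge1/2$. Condition on $\sigma$ and apply Lemma~\ref{linc} at the times $2^i\sigma$, $0\le i<J$, with $S=As$. This gives
\[
\EE_z\big[|\varphi(X_N)-\varphi(X_\sigma)|;F\big]\le C\sum_{i<J}\sqrt{\lambda2^{i}m}\le C\sqrt{\lambda t}.
\]
For $J=0$ the left-hand side is zero. Combine this with Markov's inequality and with Lemma~\ref{lstart} for $B=B(z,As)$ and $\varepsilon=1/8$. If the constant in $M_0$ is large enough, we find $\PP_z(X_N\in U_z)\ge1/2$.

On the other hand $N$ is independent of the walk and $N\ge t/2$. So \eqref{UE} and \eqref{VD} give $\PP_z(X_N\in U_z)\le C\mu(U_z)/V(z,s)$.
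\end{proof}

\begin{proof}[Proof of Theorem \ref{tosc}]
Take $A_0=2A+1$ and put $M=\log\Theta(s\wedge\lambda^{-1/\beta})+M_0$. For every $z\in B(x,s)$ the set $U_z$ lies in $B(x,(A+1)s)$. By Proposition~\ref{plevel} and \eqref{VD} it carries a fixed proportion of the measure of this ball. If $|\varphi(z)-\varphi(z')|>2M$, then $U_z$ and $U_{z'}$ are disjoint. So there is a constant $K$ such that at most $K$ values of $\varphi$ on $B(x,s)$ can be pairwise more than $2M$ apart.

If $z\sim z'$ are in $B(x,s)$, then $p_0u(z')\le Pu(z)\le eu(z)$. Since the ball is connected, consecutive values of $\varphi$ on it differ by at most $g=1+\log(1/p_0)$. Start from the smallest value, and pass repeatedly to the smallest value which exceeds the current one by more than $2M$. Each step is at most $2M+g$, and there are fewer than $K$ steps. Hence the oscillation is at most $K(2M+g)$. As $\log\Theta\ge1$, this is the assertion.
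\end{proof}

\section{Distribution of the exit time}\label{sexit}

With the notation of Definition~\ref{dk}, the result of this section is the following.

\begin{theorem}\label{texit}
For all $x\in\Gamma$ and integers $n\ge R\ge1$
\[
\PP_x(T_{x,R}\le n)\ge c\exp\left(-Ck\,\min\{k^{\beta-1},L\}^{\gamma}\right).
\]
For $\beta=2$ this is \eqref{i1}, and it matches the upper bound \eqref{tail}.
\end{theorem}

For any random time $\tau$ we have $\EE e^{-\lambda\tau}\le\PP(\tau\le n)+e^{-\lambda n}$. Therefore
\begin{equation}
-\log\EE e^{-\lambda\tau}\le\lambda n-1\quad\Longrightarrow\quad\PP(\tau\le n)\ge e^{-\lambda n}.\label{lap}
\end{equation}
We apply this first to the hitting time of a single vertex.

\begin{proposition}\label{phit}
For all $x\ne y$ and $n\ge d=d(x,y)$
\[
\PP_x(\tau_y\le n)\ge\exp\big(-C(kL^\gamma+L)\big).
\]
\end{proposition}

\begin{proof}
Put $W=kL^\gamma+L$ and $\lambda=KW/n$, where the constant $K\ge1$ is chosen below. If $\lambda>1$, then following a shortest path gives $\PP_x(\tau_y\le n)\ge p_0^{\,n}\ge p_0^{KW}$. So let $\lambda\le1$.

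The function $u(z)=\EE_ze^{-\lambda\tau_y}$ satisfies $Pu=e^\lambda u$ off $y$, and $Pu(y)\le1=u(y)$. Thus it is $\lambda$-superharmonic on all of $\Gamma$. Let
\[
s=\min\{d,(L^2/\lambda)^{1/\beta}\}\ge1 .
\]
Since $\lambda\ge k/n=(d/n)^{\beta/(\beta-1)}$, we have $2s\wedge\lambda^{-1/\beta}\le2r$. Also $\sqrt{\lambda s^\beta}\le L$. By Theorem~\ref{tosc} the oscillation of $\log u$ on every ball of radius $2s$ is at most $CL$. A shortest path from $x$ to $y$ splits into at most $2d/s$ pieces of length less than $2s$. Hence
\[
-\log u(x)\le C\frac dsL\le C\left(L+d\lambda^{1/\beta}L^{1-2/\beta}\right).
\]
Here
\[
d\lambda^{1/\beta}L^{1-2/\beta}=(kL^\gamma)^{1-1/\beta}(KW)^{1/\beta}\le K^{1/\beta}W.
\]
So $-\log u(x)\le C_1K^{1/\beta}W$, with $C_1$ independent of $K$. Choose $K$ with $C_1K^{1/\beta}\le K-1$. Since $W\ge1$, we get $-\log u(x)\le\lambda n-1$, and \eqref{lap} applies.
\end{proof}

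To leave a ball the walk need not find a particular vertex. This removes the additive term $L$.

\begin{proposition}\label{pexit}
For all $x\in\Gamma$ and integers $n\ge R\ge1$
\[
\PP_x(T_{x,R}\le n)\ge c\exp(-CR^\beta/n).
\]
\end{proposition}

\begin{proof}
Put $W=1+R^\beta/n$ and $\lambda=KW/n$. As before we may assume $\lambda\le1$. The function $u(z)=\EE_z\exp(-\lambda T_{x,R})$ is $\lambda$-superharmonic on $\Gamma$, and $\varphi=0$ off $B(x,R)$.

Apply Proposition~\ref{plevel} with $z=x$ and $s=A_1R$. By \eqref{rvd} we can fix the constant $A_1$ so large that $\mu(U_x)>V(x,R)$. Then $U_x$ contains a point $y\notin B(x,R)$, and
\[
-\varphi(x)=\varphi(y)-\varphi(x)\le C\left(1+\sqrt{\lambda R^\beta}\right)\le C_1\sqrt K\,W.
\]
Choose $K$ with $C_1\sqrt K\le K-1$ and use \eqref{lap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{texit}]
If $k^{\beta-1}\le L$, use Proposition~\ref{pexit} and the identity $R^\beta/n=k\,(k^{\beta-1})^\gamma$. Otherwise $L=L^{1/(\beta-1)}L^\gamma\le kL^\gamma$, and we use Proposition~\ref{phit} for any $y$ with $d(x,y)=R$.
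\end{proof}

\section{Heat kernel lower bound for graphs}\label{sle}

We come to the main result. As $\Theta(r)\le Cr^\nu$, it contains \eqref{i2} and \eqref{i3}.

\begin{theorem}\label{tmain}
Assume \eqref{p0}, \eqref{VD} and \eqref{UE}. There are $c,C,D>0$ such that for all $x\ne y$ and $n\ge d=d(x,y)$
\[
\widetilde p_n(x,y)\ge\frac{c}{V(x,n^{1/\beta})\,\Theta(r)^D}\exp\left(-C\left(\frac{d^\beta}{n}\right)^{\frac1{\beta-1}}\big(\log\Theta(r)\big)^{\frac{\beta-2}{\beta-1}}\right),
\]
where $r=\min\{d,(n/d)^{1/(\beta-1)}\}$.
\end{theorem}

\begin{proof}
We use a first hit decomposition, as in \cite{T}. One of $j$ and $j+1$ is even, so \eqref{dle} and $p_0(x,x)=1/\mu(x)$ give $\widetilde p_j(x,x)\ge c/V(x,n^{1/\beta})$ for $0\le j\le n$. Hence
\[
\widetilde p_n(x,y)=\widetilde p_n(y,x)\ge\sum_{j=0}^n\PP_y(\tau_x=j)\,\widetilde p_{n-j}(x,x)\ge\frac{c\,\PP_y(\tau_x\le n)}{V(x,n^{1/\beta})}.
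\]
Now apply Proposition~\ref{phit}.
\end{proof}

\begin{corollary}\label{crec}
Assume \eqref{p0}, and that for some $\alpha<\beta$
\[
V(x,R)\le C(R/s)^\alpha V(x,s)\qquad(x\in\Gamma,\ R\ge s\ge1).
\]
Then \eqref{UE} implies \eqref{LE}.
\end{corollary}

\begin{proof}
Here \eqref{VD} holds and $\Theta$ is bounded. The case $x=y$ is \eqref{dle}.
\end{proof}

By \cite{GT} the two-sided estimate is equivalent to the parabolic Harnack inequality. On such strongly recurrent graphs this inequality is therefore equivalent to the upper estimate alone. By \eqref{tri}, in the critical case $\alpha=\beta=2$ Theorem~\ref{tmain} loses only a power of $\log er$.

In the examples we use the following fact \cite[Chapter 4]{B}. If a graph with \eqref{p0} satisfies the Nash inequality $\|f\|_2^{2+4/m}\le C\cE(f)\|f\|_1^{4/m}$ for finitely supported $f$, then $p_n(x,y)\le C'n^{-m/2}$, with $C'$ depending only on $C$, $m$ and $p_0$. This Nash inequality holds on $\ZZ^m$.

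\begin{remark}\label{rneck}
A power of $\Theta$ is necessary in Theorem~\ref{tmain}. This is the discrete form of the example in \cite{BCF,GS}. Join the origins of two copies of $\ZZ^m$, $m\ge2$, by an edge. Then $V(x,R)\simeq R^m$, and the Nash inequality is inherited from the two copies. So $(UE_2)$ holds by \cite{CG}.

Let $o$ be one of the origins. Take $x$ in the copy of $o$ and $y$ in the other copy, both at distance $R$ from their origins, and let $n=d^2$. By $(UE_2)$ we have $p_j(x,o)+p_j(o,y)\le Cd^{-m}$ for all $j$. Using also \eqref{dle},
\[
\widetilde p_n(x,y)\le\frac C{d^m}\,\PP_x(\tau_o\le n)\le\frac C{d^m}\,\frac{\sum_{j\le2n}p_j(x,o)}{\sum_{j\le n}p_j(o,o)}\le\frac{C}{V(x,\sqrt n)\,\Theta(d)}.
\]
\end{remark}

\section{A graph with shortcuts}\label{sex}

In this section we show that the logarithmic corrections are exact. We keep the notation $k,r,\gamma$ of Definition~\ref{dk}.

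\begin{theorem}\label{tex}
For every $\beta>2$ there is a graph which satisfies \eqref{p0}, \eqref{UE} and $V(x,R)\simeq R^{3\beta/2}$ for $R\ge1$, and has the following property. Put $\Phi(R,n)=k\min\{k^{\beta-1},\log er\}^\gamma$. For all $x\neq y$, all integers $n\ge R\ge1$ in \eqref{ex1}, and all $n\ge d=d(x,y)$ in \eqref{ex2},
\begin{align}
\PP_x(T_{x,R}\le n)&\le C\exp(-c\Phi(R,n)),\label{ex1}\\
\widetilde p_n(x,y)&\le Cn^{-3/2}\exp(-c\Phi(d,n)).\label{ex2}
\end{align}
\end{theorem}

On this graph $L\simeq\log er$. So \eqref{ex1} matches Theorem~\ref{texit} for all $x,R,n$. Likewise \eqref{ex2} matches Theorem~\ref{tmain} whenever $d^\beta/n\ge\log er$, because then $\Theta(r)^D$ is absorbed by the exponential.

The graph is $\ZZ^3$ with a sparse hierarchy of long edges, which shorten distances but are hard for the walk to find. It is a deterministic relative of critical long-range percolation \cite{DS}. Shortcuts of a similar kind are used in metric geometry \cite{LLR}.

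\medskip\noindent\textbf{Construction.} Let $\theta=2/\beta<1$, and fix an integer $b\ge4$ with $b^\theta\ge2$. Put $a_0=1$. For $j\ge1$, call $j$ \emph{active} if $a_{j-1}\ge b^{\theta(j-1)}$. Put $a_j=2a_{j-1}$ if $j$ is active, and $a_j=ba_{j-1}$ otherwise. By induction $b^{-1}\le a_j/b^{\theta j}\le b$.

For every active $j$, every $v\in b^j\ZZ^3$ and each of the three coordinate vectors $\be$, join
\[
v+b^{j-1}\be\quad\text{to}\quad v+(b-1)b^{j-1}\be
\]
by a \emph{shortcut of level $j$}. Its ends lie in $b^{j-1}\ZZ^3\setminus b^j\ZZ^3$, and different shortcuts have no common end. Let $\iota$ be the involution which exchanges the two ends of every shortcut and fixes all other vertices. Let $\Gamma$ consist of the lattice edges, the shortcuts, and a loop at each fixed point of $\iota$, all of weight $1$. Then $\mu\equiv7$, and the walk chooses uniformly among seven \emph{moves}: the six lattice steps and $\iota$.

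Define $\iota_i$ and $\Gamma_i$ in the same way, using only the shortcuts of level at most $i$. The graph $\Gamma_i$ is invariant under translation by $b^i\ZZ^3$. All these graphs contain $\ZZ^3$, so they satisfy its Nash inequality. Hence on $\Gamma$ and on every $\Gamma_i$, with one constant,
\begin{equation}
p_n(x,y)\le Cn^{-3/2}.\label{nash}
\end{equation}
Below $|\cdot|$ is the supremum norm on $\ZZ^3$, and $d$ is the distance in $\Gamma$.

\begin{lemma}\label{lgeom}
\begin{enumerate}
\item $d(x,y)\le C|x-y|^\theta$ for all $x,y$.
\item A path in $\Gamma_i$ of length less than $a_i$ contains at most one point of $b^i\ZZ^3$, and stays within $|\cdot|$-distance $2b^i$ of its start.
\item Let the paths $X$ in $\Gamma$ and $Y$ in $\Gamma_i$ have the same start and use the same moves. If $Y_0,\dots,Y_n$ avoid $b^i\ZZ^3$, then $X_n=Y_n$. If they meet $b^i\ZZ^3$ in a single point $w$, then $X_n-Y_n\in\{0,\iota(w)-w\}$.
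\item $V(x,R)\simeq R^{3\beta/2}$ for $R\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By induction on $j$ we have $d(v,v+b^j\be)\le2a_j-1$ for $v\in b^j\ZZ^3$, using the shortcut when $j$ is active. Let $x^{(j)}$ be $x$ rounded down to $b^j\ZZ^3$. Then $d(x^{(j-1)},x^{(j)})\le6ba_{j-1}$, and so $d(x,x^{(j)})\le Ca_j$. If $|x-y|\le b^j$, then also $d(x^{(j)},y^{(j)})\le6a_j$. Take the least such $j\ge0$.

2. One coordinate of a path in $\Gamma_i$ stays put, changes by $1$, or jumps between $qb^j+b^{j-1}$ and $(q+1)b^j-b^{j-1}$ for an integer $q$ and an active $j\le i$. It never jumps over a multiple of $b^i$. We claim that such moves need at least $a_i$ steps to pass between adjacent multiples of $b^i$.

This is clear for $i=0$. For $i\ge1$, record the successive visits to $b^{i-1}\ZZ$. Each change of the recorded value is either a single jump of level $i$, or a passage between adjacent multiples of $b^{i-1}$ by moves of lower level. The latter takes at least $a_{i-1}$ steps. The first and the last of the $b$ subintervals must be crossed in this way, and all $b$ must be if $i$ is not active. This proves the claim. So along a path shorter than $a_i$ each coordinate takes at most one value in $b^i\ZZ$, which gives 2.

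3. Off $b^i\ZZ^3$ the map $\iota$ agrees with the periodic map $\iota_i$. On $b^i\ZZ^3$ the map $\iota_i$ is the identity, and $\iota(x)-x\in b^i\ZZ^3$. Thus $X_n-Y_n\in b^i\ZZ^3$, and this difference changes only when the move $\iota$ is made while $Y$ is in $b^i\ZZ^3$. If this happens only at $w$, then at these times $X$ is at $w$ or at $\iota(w)$, and the move exchanges the two.

4. The lower bound follows from 1. By 2 and 3, every point of $B(x,a_i)$ is within $|\cdot|$-distance $4b^i$ of $x$, or of $\iota(w)$ for one of the boundedly many $w\in b^i\ZZ^3$ with $|w-x|\le2b^i$. Hence $V(x,a_i)\le Cb^{3i}\le Ca_i^{3/\theta}$.
\end{proof}

\begin{lemma}\label{ldiff}
For the walk $Y$ on $\Gamma_i$, any starting point and any integer $t\ge1$,
\[
\Big\|\max_{n\le t}|Y_n-Y_0|\Big\|_2\le C(\sqrt t+b^i),
\]
with $C$ independent of $i$.
\end{lemma}

\begin{proof}
The sum of the lattice steps is a martingale with bounded increments, and contributes $C\sqrt t$. The shortcuts of level $j\le i$ in direction $\be$ contribute $(b-2)b^{j-1}Z_n\be$, where $Z_n$ is the signed number of their crossings up to time $n$. It is enough to prove
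\begin{equation}
\Big\|\max_{n\le t}|Z_n|\Big\|_2\le C\left(1+\sqrt t\,b^{-3j/2}\right),\label{Z}
\end{equation}
since we can then multiply by $b^j$ and sum over $j\le i$.

Modulo $b^j$, the process $Y$ is the walk on the torus $(\ZZ/b^j\ZZ)^3$ with transition matrix $Q=\frac67Q_0+\frac17\iota_j$, where $Q_0$ is simple random walk. On the torus $Z_n$ counts the crossings of a single edge $ww'$. Let $f$ solve $7(I-Q)f=1_w-1_{w'}$. Its energy equals $f(w)-f(w')$ and is at least $(f(w)-f(w'))^2$. So the energy is at most $1$, and so is the oscillation of $f$, by the maximum principle.

The process $M_n=Z_n+f(Y_n)-f(Y_0)$ is a martingale. Let $g(y)$ be the conditional variance of its increment from the point $y$ of the torus. Then $\sum_yg(y)\le\frac47+\frac47\le2$. The expected number of visits to $y$ is largest when the walk starts at $y$. Therefore
\[
\EE M_t^2\le2\max_y\sum_{n<t}Q^n(y,y)\le2e\max_y\,(t^{-1}I+I-Q)^{-1}(y,y).
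\]
As symmetric matrices, $I-Q\ge\frac67(I-Q_0)$. By Fourier expansion the last diagonal entry is thus at most
\[
b^{-3j}\Big(t+C\sum_{\xi\in\ZZ^3,\ 0<|\xi|\le b^j/2}b^{2j}|\xi|^{-2}\Big)\le tb^{-3j}+C .
\]
Doob's inequality gives \eqref{Z}.
\end{proof}

\begin{lemma}\label{lstep}
There are $\ell_0,C_2\ge1$ such that the following holds on $\Gamma$. If $\ell\ge\ell_0$, $3\le h\le\frac\theta6\log\ell$ and $\rho=C_2(h\ell)^\theta$, then for all $x$
\[
\EE_x\exp(-T_{x,\rho}/\ell^2)\le e^{-h/2}.
\]
\end{lemma}

\begin{proof}
Let $\kappa=1-\theta/12$, and let $i$ be the largest integer with $b^i\le\ell^\kappa$. Drive the walks $X$ on $\Gamma$ and $Y$ on $\Gamma_i$ from $x$ by the same moves.

By Lemma~\ref{ldiff} there is $C_0$ such that, from any start, the time $\sigma$ which $Y$ needs to move by $C_0\ell$ satisfies $\PP(\sigma\le\ell^2)\le1/4$. Hence $\EE e^{-\sigma/\ell^2}\le\frac14+\frac1e<e^{-2/5}$. So the sum of $\lceil5h\rceil$ successive such times is at most $h\ell^2$ with probability at most $e^he^{-2h}$. The steps of $Y$ have size at most $\ell$. Therefore, with probability at least $1-e^{-h}$,
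\begin{equation}
|Y_n-x|\le C_1h\ell\quad\text{for all }n\le h\ell^2.\label{conf}
\end{equation}

Suppose that \eqref{conf} holds and that $Y$ visits two points of $b^i\ZZ^3$ by time $h\ell^2$. By part 2 of Lemma~\ref{lgeom}, at some time $n\ge a_i$ it is at one of the at most $C(h\ell/b^i)^3$ points of $b^i\ZZ^3$ in this cube. By \eqref{nash} the probability of this is at most
\[
C(h\ell/b^i)^3a_i^{-1/2}\le Ch^3\ell^{3(1-\kappa)-\kappa\theta/2}\le Ch^3\ell^{-5\theta/24}\le\ell^{-\theta/6}\le e^{-h},
\]
provided that $\ell_0$ is large.

Outside these two exceptional events, parts 3 and 1 of Lemma~\ref{lgeom} give $d(x,X_n)<C_2(h\ell)^\theta$ for all $n\le h\ell^2$. Indeed, either $X_n=Y_n$, or $X_n$ is reached by going from $x$ to $w$, along one edge to $\iota(w)$, and then a $|\cdot|$-distance $|Y_n-w|\le2C_1h\ell$. So $\PP_x(T_{x,\rho}\le h\ell^2)\le2e^{-h}$, and the expectation is at most $3e^{-h}\le e^{-h/2}$.
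\end{proof}

\begin{proof}[Proof of Theorem \ref{tex}]
Let $\ell,h,\rho$ be as in Lemma~\ref{lstep} and let $R\ge4\rho$. Leaving $B(x,R)$ requires at least $\lfloor R/\lceil\rho\rceil\rfloor\ge R/(4\rho)$ successive exits from balls of radius $\rho$. By the strong Markov property,
\begin{equation}
\PP_x(T_{x,R}\le n)\le\exp\left(\frac n{\ell^2}-\frac{hR}{8\rho}\right).\label{cher}
\end{equation}
In proving \eqref{ex1} we may assume $k\ge k_0$ for a large constant $k_0$. Then $R=kr$ and $n=kr^\beta$. For small constants $\delta,\delta'$ put
\[
h=\max\Big\{3,\ \min\Big\{\delta'k^{\beta-1},\frac\theta{12}\log r\Big\}\Big\},\qquad \ell^2=\frac{r^\beta}{\delta h^\gamma}.
\]
Since $h\le3r$, we have $\ell^2\ge r/(3\delta)$. So the hypotheses of Lemma~\ref{lstep} hold when $\delta$ is small. Direct computation gives
\[
\frac n{\ell^2}=\delta kh^\gamma,\qquad\frac R\rho=\frac{\delta^{1/\beta}}{C_2}\,k\,h^{-\frac1{\beta-1}},\qquad\frac{hR}\rho=\frac{\delta^{1/\beta}}{C_2}\,kh^\gamma .
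\]
Fix $\delta$ so small that also $\delta^{1/\beta}\ge16C_2\delta$. Next fix $\delta'$ with $\delta^{1/\beta}\ge4C_2(\delta')^{1/(\beta-1)}$, and then $k_0\ge1$ with $\delta'k_0^{\beta-1}\ge3$. Now $h\le\delta'k^{\beta-1}$, so $R\ge4\rho$. Thus \eqref{cher} is at most $\exp(-\delta kh^\gamma)$. As $h\ge c\min\{k^{\beta-1},\log er\}$, this proves \eqref{ex1}.

For the heat kernel let $R=\lceil d/2\rceil$; the case $n=1$ is trivial. Split the Chapman--Kolmogorov sum at time $\lfloor n/2\rfloor$. Every intermediate point is at distance at least $R$ from $x$ or from $y$, so \eqref{nash} gives
\[
p_n(x,y)\le Cn^{-3/2}\big(\PP_x(T_{x,R}\le n)+\PP_y(T_{y,R}\le n)\big).
\]
Since $\Phi(R,n)\simeq\Phi(R,n+1)\simeq\Phi(d,n)$, we get \eqref{ex2}. Finally $V(x,n^{1/\beta})\simeq n^{3/2}$, and $\Phi\ge k$ when $k\ge1$. So \eqref{ex2} and \eqref{nash} imply \eqref{UE}.
\end{proof}

\section{Heat kernel lower bound for manifolds}\label{sman}

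We close with the continuous form of \eqref{i2}. Some control at small scales must replace \eqref{p0}, since necks could otherwise be arbitrarily thin.

\begin{theorem}\label{tman}
Let $M$ be a complete, connected, non-compact Riemannian manifold with Ricci curvature bounded below. Assume \eqref{VD} and
\[
p_t(x,y)\le CV(x,\sqrt t)^{-1}e^{-cd^2/t}
\]
for all $t>0$ and $x,y\in M$, where $d=d(x,y)$. Then there are $c,C,D>0$ such that for all $t>0$ and $x,y\in M$, with $r=\min\{d,t/d\}$,
\[
p_t(x,y)\ge\frac c{V(x,\sqrt t)\,(1+r)^D}\,e^{-Cd^2/t}.
\]
\end{theorem}

\begin{proof}
By symmetry we may put $V(y,\sqrt t)$ in the denominator. The proof of Lemma~\ref{lbasic} applies to the diffusion $X$ generated by the Laplacian $\Delta$. It gives \eqref{tail2} and $p_t(y,y)\ge c/V(y,\sqrt t)$. The Li--Yau inequality \cite{LY} states that for $0<s<s'$
\begin{equation}
p_s(z,y)\le p_{s'}(z',y)\Big(\frac{s'}s\Big)^C\exp\left(C\frac{d(z,z')^2}{s'-s}+C(s'-s)\right).\label{ly}
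\end{equation}
Put $W=d^2/t+\log(e+r)$, and let $K\ge6$ be a large constant. We must show $p_t(x,y)\ge e^{-CW}/V(y,\sqrt t)$. If $t\le KW$, this follows from \eqref{ly} with $z=y$, $z'=x$, $s=t/2$, $s'=t$. If $t>KW$ and $d\le1$, take $s=t-1$ instead. So assume $d\ge1$ and $\lambda=KW/t<1$.

Let $u(z)=\int_1^\infty e^{-\lambda s}p_s(z,y)\,ds$ and $\varphi=\log u$. Then $\Delta u\le\lambda u$, and \eqref{ly} gives $|\varphi(z)-\varphi(z')|\le C(1+d(z,z'))$. We repeat Section~\ref{sosc} for this function.

Test $\Delta\varphi+|\nabla\varphi|^2\le\lambda$ with the square of a Lipschitz cutoff. This gives $\int_{B(z,s)}|\nabla\varphi|^2\le C(s^{-2}+\lambda)V(z,s)$, which is Lemma~\ref{lenergy}. Lemma~\ref{linc} follows as before, with the Neumann semigroup of $B_i$ in place of $Q^m$. In place of Lemma~\ref{lstart} we use $\EE_z|\varphi(X_1)-\varphi(z)|\le C$. For $s\ge1$ let $2^J\le s^2<2^{J+1}$, and apply Lemma~\ref{linc} at the times $2^i$, $0\le i<J$. With probability at least $1/2$ we get $X_{2^J}\in B(z,As)$ and
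\[
|\varphi(X_{2^J})-\varphi(z)|\le C+C\sum_{i<J}\sqrt{1+\lambda2^i}\le C\left(\log\big(e(s\wedge\lambda^{-1/2})\big)+s\sqrt\lambda\right).
\]
So this inequality holds on a subset of $B(z,As)$ of measure at least $cV(z,s)$. The packing argument of Theorem~\ref{tosc} then bounds the oscillation of $\varphi$ on any ball of radius $s$ by a constant times the right-hand side. Take $s=2d$. Since $\lambda^{-1/2}\le t/d$, we obtain
\[
u(x)\ge\exp(-C_1\sqrt K\,W)\,u(y),
\]
with $C_1$ independent of $K$.

As $1\le1/\lambda\le t$, the diagonal lower bound gives $u(y)\ge c/(\lambda V(y,\sqrt t))$. By the upper bound, the times $s\ge t/2$ contribute at most $Ce^{-KW/2}/(\lambda V(y,\sqrt t))$ to $u(x)$. For large $K$ this is at most $u(x)/2$. Hence there is $s\in[1,t/2]$ with
\[
p_s(x,y)\ge e^{-CW}/V(y,\sqrt t).
\]
Whenever $1\le s\le t-3$, \eqref{ly} and the diagonal lower bound give
\begin{equation}
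p_t(x,y)\ge\int_{B(y,1)}p_{s+1}(x,w)p_{t-s-1}(w,y)\,dw\ge c\,p_s(x,y)\frac{V(y,1)}{V(y,\sqrt t)}.\label{wait}
\end{equation}
If $t\le4d^2$, then $t\le4r^2(1+d^2/t)$. So the last ratio is at least $ct^{-\nu/2}\ge e^{-CW}$, and the theorem is proved for such $t$. If $t>4d^2$, then $r=d$. In this case apply \eqref{wait} with $s=d^2$, together with the bound just proved at time $d^2$ and $V(y,1)\ge cd^{-\nu}V(y,d)$.
\end{proof}

\end{document}
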